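\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{examples}[theorem]{Examples}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\DeclareMathOperator{\lin}{lin}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\vol}{vol}

\begin{document}

\title{On the Toric Fano Manifolds of Maximal Degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
\noindent We determine the largest anticanonical degree of a toric Fano
manifold of dimension $n$ and Picard number $\rho$, whenever
$\rho\leq n/10^{4}$. It is attained only by explicit chains of projective
bundles. For fixed $\rho$, its $n$-th root is asymptotic to
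$n^{\rho}/((\rho-1)!\,(e\log n)^{\rho-1})$. With no restriction on $\rho$, its
logarithm has order $n^{2}$.
\end{abstract}

\maketitle

\section{Introduction}

\noindent A smooth projective toric variety $X$ of dimension $n$ is a Fano
manifold exactly when it comes from a smooth reflexive polytope $P$, and then
its \textit{degree} $\deg X:=(-K_{X})^{n}$ is the normalized volume of $P$.
Kreuzer and Nill \cite{KN} found the toric Fano manifolds of largest degree in
small dimensions by computer classification, and they recorded the
determination of the maximal degree as an open problem
\cite[Rem.~4.6]{KN}. Write $\delta(X):=(\deg X)^{1/n}$, and let $\rho$ be the
Picard number. The following is known.\smallskip

\noindent(i) Batyrev noticed that the manifolds
$\mathbb{P}(\mathcal{O}\oplus\mathcal{O}(n-1))$ over $\mathbb{P}^{n-1}$ have
$\delta\sim2n$, so that $\mathbb{P}^{n}$ is far from being extremal (see
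\cite{Debarre1}).\smallskip

\noindent(ii) Debarre \cite{Debarre1} built towers of projective bundles with
$\delta\geq 4^{-\rho^{2}+\rho-2}\,n^{\rho}/(\log n)^{\rho-1}$, for
$n/\log n\geq2^{\rho-2}$. For $\rho=2$ he obtained
$\delta\geq3n^{2}/(10\log n)$.\smallskip

\noindent(iii) Debarre \cite{Debarre2} also proved that
$\deg X\leq n!\,n^{n\rho}$ for toric Fano manifolds with $\rho\geq2$.\smallskip

\noindent(iv) If canonical singularities are allowed, the sharp bound is known
and is doubly exponential in $n$ (Balletti, Kasprzyk and Nill
\cite{BKN}).\smallskip

Our Main Theorem (Thm.~\ref{MAIN}) solves the problem for every Picard number
$\rho\leq n/10^{4}$: it gives the maximal degree and the shape of all manifolds
attaining it. As a consequence, Debarre's examples have the optimal order for
each fixed $\rho$, and we find the exact leading constant. When $\rho$ is
unrestricted we determine only the order of magnitude of the logarithm of the
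maximal degree (Cor.~\ref{COR}).\medskip

\noindent Paragraphs \textsf{(a)}--\textsf{(d)} fix the notation and collect the
facts we need. For toric geometry in general, see \cite{CLS}. All logarithms are
natural.\medskip

\noindent\textsf{(a)} Throughout, $X$ is a complex toric Fano manifold of
dimension $n$ and Picard number $\rho$. Its fan lives in $N_{\mathbb{R}}$, where
$N\cong\mathbb{Z}^{n}$, and $M$ is the dual lattice. The set $G\subset N$ of
primitive ray generators has $n+\rho$ elements. We call a subset of $G$ a
\textit{face} if it is the set of ray generators of a cone of the fan. The
maximal faces are bases of $N$. Every $\lambda\in N$ is, in exactly one way, a
combination with positive integer coefficients of the elements of a face; this
is the \textit{normal form} of $\lambda$. For $A\subseteq G$ we write
$\lin(A)$ for the linear hull of $A$, and $\mathbb{N}A$ for the monoid generated
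by $A$.\medskip

\noindent\textsf{(b)} The \textit{slack} of $v\in G$ is the affine function
$s_{v}(u):=1+\langle u,v\rangle$ on $M_{\mathbb{R}}$. We have
\begin{equation*}
P=\{u\in M_{\mathbb{R}}\mid s_{v}(u)\geq0\text{ for all }v\in G\},\qquad
\deg X=n!\,\vol(P),
\end{equation*}
where the volume is normalized by the lattice $M$. The vertices $w$ of $P$
correspond to the maximal faces $F$, via $F=\{v\in G\mid s_{v}(w)=0\}$.\medskip

\noindent\textsf{(c)} Following Batyrev \cite{Batyrev1}, a \textit{primitive
collection} is a subset $C\subseteq G$ which is not a face, although all its
proper subsets are. The normal form of the sum of its elements gives the
\textit{primitive relation}
\begin{equation}
\sum_{x\in C}x=\sum_{y\in R(C)}a_{y}\,y,\qquad a_{y}\in\mathbb{Z}_{>0},
\label{PRIM}
\end{equation}
where $R(C)$ is a face, possibly empty. With $d(C):=|C|-\sum_{y}a_{y}$, this
relation reads
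\begin{equation}
\sum_{x\in C}s_{x}=d(C)+\sum_{y\in R(C)}a_{y}\,s_{y}.\label{SLACK}
\end{equation}

\begin{lemma}[Batyrev \cite{Batyrev2}]
\label{POS}$d(C)\geq1$ for every primitive collection $C$.
\end{lemma}

\noindent\textit{Proof}. Evaluate (\ref{SLACK}) at a vertex whose maximal face
contains $R(C)$. The left hand side is positive there, since $C$ is not a
face.\hfill$\square$\medskip

\noindent Thus, if the support of a sum of elements of $G$ is not a face, then
some relation (\ref{PRIM}) can be applied to it, and this lowers the number of
summands. After finitely many such \textit{reductions} we reach the normal
form.\medskip

\noindent\textsf{(d)} The next theorem is used only for the upper bound in
Cor.~\ref{COR}(iii).

\begin{theorem}[Casagrande \cite{Casagrande}]
\label{CAS}A toric Fano manifold of dimension $n$ has Picard number
$\rho\leq2n$.
\end{theorem}

\section{Bott Polytopes and a Decomposition Theorem}

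\noindent We first describe the candidates for the maximum. Then we show that
the generators of an arbitrary toric Fano manifold can be ordered in a similar
way, if a second kind of step is allowed.\bigskip

\noindent\textsf{(a)} Let $B_{1},\ldots,B_{\rho}$ be disjoint finite sets with
$|B_{i}|=n_{i}+1\geq2$, and put $n:=n_{1}+\cdots+n_{\rho}$ and
$A_{i}:=B_{1}\cup\cdots\cup B_{i}$, $A_{0}:=\varnothing$. To each
$x\in A_{\rho}$ we attach a coordinate $s_{x}$, and we set
\begin{equation}
\mathcal{T}_{i}:=\{1\}\cup\{s_{y}\mid y\in A_{i}\}.\label{TERMS}
\end{equation}

\begin{definition}[Bott polytopes]
\label{BOTT}Choose \textit{heights}
\begin{equation}
h_{i}=1+\tau_{i,1}+\cdots+\tau_{i,n_{i}},\qquad
\tau_{i,l}\in\mathcal{T}_{i-1},\quad1\leq i\leq\rho,\label{HEIGHT}
\end{equation}
repetitions among the $\tau_{i,l}$ being allowed. The associated \textit{Bott
polytope} is
\begin{equation*}
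\Bigl\{s\in\mathbb{R}_{\geq0}^{A_{\rho}}\ \Big|\ \sum_{x\in B_{i}}s_{x}=h_{i},\
1\leq i\leq\rho\Bigr\}.
\end{equation*}
Its reference lattice consists of the integer solutions of these equations.
\end{definition}

\begin{lemma}
\label{BOTTLEM}A Bott polytope defines a toric Fano manifold $X$ of dimension
$n$ and Picard number $\rho$. Write $s_{x}=h_{i}\xi_{x}$ for $x\in B_{i}$, and
let the vectors $(\xi_{x})_{x\in B_{i}}$ be independent and uniformly
distributed on the standard simplices $\{\xi_{x}\geq0,\ \sum\xi_{x}=1\}$. Then
\begin{equation}
\deg X=\frac{n!}{n_{1}!\cdots n_{\rho}!}\ \mathbb{E}\bigl[h_{1}^{n_{1}}\cdots
h_{\rho}^{n_{\rho}}\bigr].\label{EXPECT}
\end{equation}
\end{lemma}

\noindent\textit{Proof}. Once the coordinates in $A_{i-1}$ are chosen, we have
$h_{i}\geq1$, and the coordinates in $B_{i}$ range over an $n_{i}$-simplex
dilated by $h_{i}$. Hence the vertices are the points with exactly one non-zero
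coordinate in each $B_{i}$. The equations are unitriangular in these $\rho$
coordinates. So the vertices are integral, and at each of them the $n$ vanishing
coordinates form an integral affine coordinate system. The polytope is therefore
smooth, with the $n+\rho$ facets $s_{x}=0$. The lattice point $(1,\ldots,1)$ has
distance $1$ from each facet, so the polytope is reflexive. Formula
(\ref{EXPECT}) follows from Fubini's theorem.\hfill$\square$\medskip

\noindent These $X$ are iterated projective bundles, namely the Fano generalized
Bott manifolds (cf.\ \cite{Batyrev1}, \cite{Suyama}).

\begin{definition}[Chains]
\label{CHAIN}Choose $y_{i}\in B_{i}$ for $1\leq i<\rho$. The \textit{chain}
$Y(n_{1},\ldots,n_{\rho})$ is the toric Fano manifold with heights
\begin{equation*}
h_{1}=1+n_{1},\qquad h_{i}=1+n_{i}\,s_{y_{i-1}}\quad(2\leq i\leq\rho).
\end{equation*}
In other words, its primitive relations are
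\begin{equation*}
\sum_{x\in B_{1}}x=0,\qquad\sum_{x\in B_{i}}x=n_{i}\,y_{i-1}\quad
(2\leq i\leq\rho).
\end{equation*}
\end{definition}

\noindent For every sequence $(n_{1},\ldots,n_{k})$ we abbreviate its
\textit{tails} by
\begin{equation*}
r_{i}:=n_{i}+n_{i+1}+\cdots+n_{k},\qquad r_{k+1}:=0.
\end{equation*}
For $m\geq1$, let $\Theta_{m}$ be the linear operator on $\mathbb{R}[t]$ defined
by
\begin{equation*}
\Theta_{m}\Bigl(\frac{t^{j}}{j!}\Bigr):=\frac{(1+mt)^{j+m}}{(j+m)!},\qquad
j\geq0.
\end{equation*}

\begin{proposition}
\label{DEGY}The chain $Y=Y(n_{1},\ldots,n_{\rho})$ has degree
\begin{equation}
\deg Y=n!\,\bigl(\Theta_{n_{1}}\Theta_{n_{2}}\cdots\Theta_{n_{\rho}}1\bigr)
\big|_{t=1},\label{FORMULA}
\end{equation}
and
\begin{equation}
\prod_{i=1}^{\rho}n_{i}^{\,r_{i}}\ \leq\ \deg Y\ \leq\
\frac{n!}{n_{1}!\cdots n_{\rho}!}\ \prod_{i=1}^{\rho}(n_{i}+1)^{r_{i}}.
\label{YBOUNDS}
\end{equation}
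\end{proposition}

\noindent\textit{Proof}. On the simplex
$\Delta=\{s_{0},\ldots,s_{m}\geq0,\ s_{0}+\cdots+s_{m}=h\}$ we have Dirichlet's
integral
\begin{equation}
\int_{\Delta}\frac{s_{l}^{\,j}}{j!}\,ds_{1}\cdots ds_{m}
=\frac{h^{j+m}}{(j+m)!},\qquad0\leq l\leq m.\label{DIRICHLET}
\end{equation}
Integrating over $B_{\rho},B_{\rho-1},\ldots,B_{1}$ in turn gives
(\ref{FORMULA}). The polynomial $n!\,\Theta_{n_{1}}\cdots\Theta_{n_{\rho}}1$ has
non-negative coefficients, and its leading coefficient is
$\prod n_{i}^{r_{i}}$. This proves the lower bound. The upper bound follows from
(\ref{EXPECT}), because $h_{i}\leq(n_{1}+1)\cdots(n_{i}+1)$.
\hfill$\square$

\begin{examples}
(i) $Y(n)=\mathbb{P}^{n}$.\smallskip

\noindent(ii) $Y(a,b)$ is the bundle
$\mathbb{P}(\mathcal{O}^{\oplus a}\oplus\mathcal{O}(b))$ over $\mathbb{P}^{b}$,
which was studied in \cite{Debarre1}. For $a=1$ it is Batyrev's example. Formula
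(\ref{FORMULA}) gives $\deg Y(1,2)=62$ and $\deg Y(1,3)=800$.\smallskip

\noindent(iii) $\deg Y(1,1,1)=50$. On the other hand, the heights $h_{1}=2$,
$h_{2}=h_{3}=1+s_{y_{1}}$ give a threefold of Picard number $3$ and degree $52$.
So chains are not extremal for all pairs $(n,\rho)$.
\end{examples}

\noindent\textsf{(b)} Now let $X$ be an arbitrary toric Fano manifold, and let
$G=B_{1}\sqcup\cdots\sqcup B_{k}$ be an ordered partition into non-empty
\textit{blocks}. We keep the notation $A_{i}=B_{1}\cup\cdots\cup B_{i}$ and
(\ref{TERMS}), where the $s_{y}$ are now the slacks, and we put
\begin{equation*}
n_{i}:=\dim\lin(A_{i})-\dim\lin(A_{i-1})\geq0.
\end{equation*}
Thus $n_{1}+\cdots+n_{k}=n$.

\begin{definition}[Types of blocks]
\label{TYPES}The block $B_{i}$ is said to be\smallskip

\noindent$\bullet$ \textit{of type} I, if $|B_{i}|=n_{i}+1\geq2$ and
$\sum_{x\in B_{i}}s_{x}$ equals a function $h_{i}$ of the form
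(\ref{HEIGHT});\smallskip

\noindent$\bullet$ \textit{of type} II, if
$\sum_{x\in B_{i}}s_{x}\leq\sum_{y\in A_{i-1}}s_{y}$ on $P$;\smallskip

\noindent$\bullet$ \textit{of type} III, if $n_{i}\geq2$ and
$\sum_{x\in B_{i}}s_{x}$ equals $2$ plus a sum of $n_{i}$ members of
$\mathcal{T}_{i-1}$.
\end{definition}

\noindent Type III will only appear at the end, when two blocks of type I are
merged.

\begin{theorem}[Decomposition]
\label{DECOMP}For every toric Fano manifold, $G$ has an ordered partition into
$k\leq\rho$ blocks, each of type \emph{I} or \emph{II}. If all of them are of
type \emph{I}, then $k=\rho$ and $P$ is the Bott polytope with heights
$h_{1},\ldots,h_{\rho}$.
\end{theorem}

\noindent The proof rests on the next lemma. For $A=\varnothing$ it gives
Batyrev's result \cite{Batyrev1} that some primitive collection has sum zero.

\begin{lemma}
\label{DICHO}Let $A\subsetneq G$ be a subset for which $\mathbb{N}A$ is a group.
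Then at least one of the following holds.\smallskip

\noindent\emph{(i)} There is a primitive collection $C$ with
$C\cap A=\varnothing$, $R(C)\subseteq A$ and
\begin{equation*}
\dim\lin(A\cup C)=\dim\lin(A)+|C|-1.
\end{equation*}
\emph{(ii)} There is a primitive collection $C\subseteq A$ with
$R(C)\not\subseteq A$.
\end{lemma}

\noindent\textit{Proof}. Assume that (ii) fails. Then the reductions of a sum of
elements of $A$ never leave $A$, so every element of $\mathbb{N}A$ has its normal
form supported in $A$. Since $\mathbb{N}A$ is a group, every rational point of
$\lin(A)$ has a positive multiple in $\mathbb{N}A$. By the uniqueness of normal
forms we conclude:
\begin{equation}
\begin{array}{l}
\text{if }F\text{ is a non-empty face with }F\cap A=\varnothing,\text{ then no
combination of }F\\
\text{with positive rational coefficients lies in }\lin(A).
\end{array}
\label{STAR}
\end{equation}
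There are sums $x_{1}+\cdots+x_{m}\in\lin(A)$ with $m\geq1$ and all
$x_{j}\in G\smallsetminus A$. Indeed, add some $v\in G\smallsetminus A$ to the
normal form of $-v$, and delete the summands which belong to $A$. Choose such a
sum with $m$ minimal. By (\ref{STAR}) its support is not a face, so it contains
a primitive collection $C$. Apply the relation (\ref{PRIM}) once, and again
delete the summands which belong to $A$. The resulting sum lies in $\lin(A)$,
and by Lemma \ref{POS} it has fewer than $m$ summands. It must therefore be
empty. In particular, $R(C)\subseteq A$.

It remains to compute the dimension. Let $\sum_{x\in C}c_{x}x\in\lin(A)$, with
$c_{x}\in\mathbb{Q}$. Since $\sum_{x\in C}x\in\lin(A)$, we may subtract
$\min_{x}c_{x}$ from all coefficients. What remains is a non-negative
combination of a proper subset of $C$, and this subset is a face. By
(\ref{STAR}) the combination is trivial. Hence all $c_{x}$ are equal, and (i)
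follows.\hfill$\square$\bigskip

\noindent\textbf{Proof of Theorem \ref{DECOMP}}: We construct the blocks
successively, in such a way that $\mathbb{N}A_{i}$ is always a group. This holds
for $A_{0}=\varnothing$. If $A_{i-1}\neq G$, apply Lemma \ref{DICHO} to
$A=A_{i-1}$.

In case (i) put $B_{i}:=C$, so that $n_{i}=|C|-1\geq1$. We have $d(C)\geq1$ and
$(d(C)-1)+\sum a_{y}=n_{i}$. Hence the right hand side of (\ref{SLACK}) has the
form (\ref{HEIGHT}), and $B_{i}$ is of type I.

In case (ii) put $B_{i}:=R(C)\smallsetminus A_{i-1}$. By (\ref{SLACK}), on $P$ we
have
\begin{equation*}
\sum_{y\in B_{i}}s_{y}\leq\sum_{y\in R(C)}a_{y}s_{y}\leq\sum_{x\in C}s_{x}
\leq\sum_{x\in A_{i-1}}s_{x},
\end{equation*}
so $B_{i}$ is of type II.

In both cases, (\ref{PRIM}) shows that a combination of all the elements of
$B_{i}$ with positive integer coefficients lies in the group
$\mathbb{N}A_{i-1}$. Therefore $\mathbb{N}A_{i}$ is a group, and
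$|B_{i}|\geq n_{i}+1$. Summing over $i$ gives $n+\rho\geq n+k$.

If all blocks are of type I, then $k=\rho$, and the $\rho$ independent equations
$\sum_{x\in B_{i}}s_{x}=h_{i}$ cut out an affine space of dimension $n$. The map
$u\mapsto(s_{v}(u))_{v\in G}$ identifies $M_{\mathbb{R}}$ with this space. Since
$G$ generates $N$, it identifies $M$ with the set of integer points. Thus $P$ is
a Bott polytope.\hfill$\square$

\section{Toric Fano Manifolds of Maximal Degree}

\noindent Let $D(n,\rho)$ be the largest degree of a toric Fano manifold of
dimension $n$ and Picard number $\rho$. Let $D(n)$ be the largest degree in
dimension $n$, and put $\delta(n,\rho):=D(n,\rho)^{1/n}$.

\begin{theorem}
\label{MAIN}Let $\rho\geq1$ and $n\geq10^{4}\rho$. Every toric Fano manifold of
dimension $n$ and Picard number $\rho$ which has maximal degree is isomorphic to
a chain $Y(n_{1},\ldots,n_{\rho})$. Consequently,
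\begin{equation*}
\fbox{$\displaystyle\quad D(n,\rho)=n!\,\max_{n_{1}+\cdots+n_{\rho}=n}\
\bigl(\Theta_{n_{1}}\Theta_{n_{2}}\cdots\Theta_{n_{\rho}}1\bigr)\big|_{t=1}\quad$}
\end{equation*}
where the maximum is taken over positive integers $n_{1},\ldots,n_{\rho}$.
Moreover,
\begin{equation}
\max\prod_{i=1}^{\rho}n_{i}^{\,r_{i}}\ \leq\ D(n,\rho)\ \leq\
6^{n}\,\max\prod_{i=1}^{\rho}n_{i}^{\,r_{i}},\label{SIX}
\end{equation}
with the maxima taken over the same sequences.
\end{theorem}

\begin{remark}
(i) By Lemma \ref{GAP} below, $D(n,\rho)$ increases strictly with $\rho$ in this
range. So the chains of Theorem \ref{MAIN} are also extremal among all toric
Fano $n$-folds of Picard number at most $\rho$.\smallskip

\noindent(ii) We have not tried to optimize the constant $10^{4}$.
\end{remark}

\begin{corollary}
\label{COR}\emph{(i)} For fixed $\rho$ and $n\rightarrow\infty$,
\begin{equation*}
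\delta(n,\rho)\sim\frac{1}{(\rho-1)!}\cdot\frac{n^{\rho}}{(e\log n)^{\rho-1}},
\end{equation*}
and the extremal chains satisfy $n_{j}\sim n/((\rho-j)\log n)$ for
$1\leq j<\rho$.\smallskip

\noindent\emph{(ii)} If $\rho=\rho(n)$ and $\rho/n\rightarrow0$, then
$\log\delta(n,\rho)\sim\rho\log(n/\rho)$.\smallskip

\noindent\emph{(iii)} For all $n\geq1$,
\begin{equation*}
3^{n^{2}/6}\leq D(n)\leq n!\,(27/4)^{n^{2}}.
\end{equation*}
In particular, $\log D(n)$ has order $n^{2}$.
\end{corollary}

\begin{examples}
(i) For $\rho=2$ we get $\delta(n,2)\sim n^{2}/(e\log n)$. Thus the best
asymptotic value of Debarre's constant $3/10$ among toric Fano manifolds is
$1/e=0.367\ldots$\smallskip

\noindent(ii) For $\rho=3$ we get
$\delta(n,3)\sim n^{3}/(2e^{2}\log^{2}n)$. In an extremal chain, $n_{2}$ is about
twice $n_{1}$.\smallskip

\noindent(iii) By (\ref{YBOUNDS}), the chain $Y(3,\ldots,3)$ of dimension $n$
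has degree at least $3^{n(n+3)/6}$.
\end{examples}

\section{Proof of the Main Theorem}

\noindent The proof has three steps. The first bounds the degree in terms of a
decomposition. The second shows that each additional large block multiplies this
bound by more than a block of type II or III can contribute. The third uses
convexity to pass from Bott polytopes to chains.\bigskip

\noindent$\blacktriangleright$ \textbf{Step 1: The volume estimate.} The
constant $6$ in the next proposition does not depend on the number of blocks.
This is what allows $\rho$ to be proportional to $n$.

\begin{proposition}
\label{VOLUME}Let $G=B_{1}\sqcup\cdots\sqcup B_{k}$ be an ordered partition in
which every block has been assigned one of the types \emph{I}, \emph{II},
\emph{III} that it satisfies. Then
\begin{equation*}
\deg X\leq6^{n}\prod_{i=1}^{k}f_{i}^{\,r_{i}},\qquad\text{where}\quad
f_{i}:=\left\{
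\begin{array}{ll}
\max\{n_{i},8\}, & \text{for type \emph{I}},\\
8, & \text{for type \emph{II}},\\
4n_{i}, & \text{for type \emph{III}}.
\end{array}
\right.
\end{equation*}
\end{proposition}

\noindent\textit{Proof}. Put $\kappa_{i}:=(1+2^{-i-2})f_{i}$ for type I, and
$\kappa_{i}:=f_{i}/2$ for types II and III. In all cases $\kappa_{i}\geq4$.
Define functions $\mu_{i}$ and $H_{i}$ on $M_{\mathbb{R}}$ recursively by
\begin{equation*}
\mu_{0}:=1,\qquad H_{i}:=\kappa_{i}\mu_{i-1},\qquad
\mu_{i}:=\max\Bigl\{\tfrac{1}{2}H_{i},\ \max_{x\in B_{i}}s_{x}\Bigr\}.
\end{equation*}
Then $\mu_{i}\geq2\mu_{i-1}$. Hence $\mu_{i}\geq2^{i}$, and $\mu_{i}\geq\tau$
for all $\tau\in\mathcal{T}_{i}$. We claim that
\begin{equation}
\sum_{x\in B_{i}}s_{x}\leq H_{i}\quad\text{on }P.\label{BLOCKSUM}
\end{equation}
For type I, the sum is at most
$1+n_{i}\mu_{i-1}\leq(n_{i}+2^{1-i})\mu_{i-1}\leq H_{i}$. For type III, it is at
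most $2+n_{i}\mu_{i-1}\leq2n_{i}\mu_{i-1}=H_{i}$. For type II, induction on $i$
bounds it by
\begin{equation*}
\sum_{j<i}H_{j}\leq2\sum_{j=1}^{i-1}\mu_{j}\leq4\mu_{i-1}=H_{i}.
\end{equation*}
This proves (\ref{BLOCKSUM}). It follows that $\mu_{i}\leq H_{i}$ on $P$.

Choose $E_{i}\subseteq B_{i}$ with $n_{i}$ elements, forming a basis of
$\lin(A_{i})$ modulo $\lin(A_{i-1})$. The slacks $s_{v}$, for
$v\in E_{1}\cup\cdots\cup E_{k}$, are affine coordinates on $M_{\mathbb{R}}$.
Their Jacobian is a non-zero integer, so $\vol(P)$ is at most the Lebesgue
measure of $P$ in these coordinates. The slacks $s_{y}$ with $y\in A_{i}$, and
hence $\mu_{i}$ and $H_{i+1}$, depend only on the coordinates in
$E_{1}\cup\cdots\cup E_{i}$. Fix these coordinates, and let $V_{i}$ be the
$r_{i+1}$-dimensional measure of the corresponding slice of $P$. We show by
descending induction that
\begin{equation}
V_{i}\leq K_{i}\,\frac{\mu_{i}^{\,r_{i+1}}}{r_{i+1}!},\label{SLICE}
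\end{equation}
where $K_{k}:=1$, and
\begin{equation*}
K_{i-1}:=\left\{
\begin{array}{ll}
4^{n_{i}}\kappa_{i}^{\,r_{i}}K_{i}, & \text{if }B_{i}\text{ is of type I},\\
(2\kappa_{i})^{r_{i}}K_{i}, & \text{otherwise}.
\end{array}
\right.
\end{equation*}
The case $i=k$ is clear. Now $V_{i-1}$ is the integral of $V_{i}$ over the
coordinates in $E_{i}$. By (\ref{BLOCKSUM}), the set where the slice is
non-empty lies in a simplex of measure $H_{i}^{n_{i}}/n_{i}!$. For types II and
III we use $\mu_{i}\leq H_{i}$ and obtain
\begin{equation*}
V_{i-1}\leq K_{i}\,\frac{H_{i}^{\,r_{i}}}{r_{i+1}!\,n_{i}!}
=K_{i}\binom{r_{i}}{n_{i}}\frac{H_{i}^{\,r_{i}}}{r_{i}!}
\leq K_{i}\,\frac{(2H_{i})^{r_{i}}}{r_{i}!},
\end{equation*}
as required. For type I, we integrate over the simplex on which $s_{x}\geq0$ for
$x\in B_{i}$ and $\sum_{x\in B_{i}}s_{x}=h_{i}\leq H_{i}$. There we have
\begin{equation*}
\mu_{i}^{\,r_{i+1}}\leq(H_{i}/2)^{r_{i+1}}+\sum_{x\in B_{i}}s_{x}^{\,r_{i+1}}.
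\end{equation*}
By (\ref{DIRICHLET}),
\begin{equation*}
V_{i-1}\leq K_{i}\,\frac{H_{i}^{\,r_{i}}}{r_{i}!}
\Bigl(2^{-r_{i+1}}\binom{r_{i}}{n_{i}}+n_{i}+1\Bigr)
\leq K_{i}\,\frac{H_{i}^{\,r_{i}}}{r_{i}!}\,\bigl(2^{n_{i}}+n_{i}+1\bigr),
\end{equation*}
and $2^{n_{i}}+n_{i}+1\leq4^{n_{i}}$ because $n_{i}\geq1$. This proves
(\ref{SLICE}). For $i=0$ it gives
\begin{equation*}
\deg X\leq K_{0}\leq4^{n}\prod_{i=1}^{k}(1+2^{-i-2})^{n}f_{i}^{\,r_{i}}
\leq(4e^{1/4})^{n}\prod_{i=1}^{k}f_{i}^{\,r_{i}},
\end{equation*}
and $4e^{1/4}<6$.\hfill$\square$\bigskip

\noindent$\blacktriangleright$ \textbf{Step 2: The gain from one more block.}
Fix $n$. For $k\geq1$ put
\begin{equation*}
\Phi_{k}:=\max\ \prod_{i=1}^{k}\max\{n_{i},8\}^{r_{i}},
\end{equation*}
the maximum being taken over all sequences of $k$ \textit{non-negative} integers
with sum $n$. Appending a zero does not change the product, so $\Phi_{k}$ is
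non-decreasing in $k$. By Theorem \ref{DECOMP} and Proposition \ref{VOLUME},
\begin{equation}
D(n,\rho)\leq6^{n}\,\Phi_{\rho}.\label{UPPER}
\end{equation}

\begin{lemma}
\label{OMIT}Let $n_{1},\ldots,n_{k}$ be non-negative integers with sum $n$, where
$k\geq2$. For every index $i$,
\begin{equation*}
\prod_{j\neq i}\max\{n_{j},8\}^{r_{j}}\leq\Phi_{k-1}.
\end{equation*}
\end{lemma}

\noindent\textit{Proof}. If $i<k$, replace the terms $n_{i},n_{i+1}$ by their
sum. The new term has tail $r_{i}\geq r_{i+1}$, so its factor is at least
$\max\{n_{i+1},8\}^{r_{i+1}}$. If $i=k$, replace $n_{k-1},n_{k}$ by their sum.
The new term has tail $r_{k-1}$, so its factor is at least
$\max\{n_{k-1},8\}^{r_{k-1}}$. In both cases the other factors are
unchanged.\hfill$\square$

\begin{lemma}
\label{GAP}Let $\rho\geq2$ and $n\geq10^{4}\rho$. Then $\Phi_{\rho}$ is attained
only by sequences all of whose terms exceed $8$, and
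\begin{equation}
D(n,\rho)\geq\Phi_{\rho}>50^{n}\,\Phi_{\rho-1}.\label{FIFTY}
\end{equation}
\end{lemma}

\noindent\textit{Proof}. Take a sequence which attains $\Phi_{\rho-1}$. The
indices $i$ with $r_{i}\geq3n/4$ form an initial segment, and the corresponding
terms add up to more than $n/4$. So one of these indices has
$n_{i}\geq n/(4\rho)\geq2500$. Replace $n_{i}$ by the two terms $1000$ and
$n_{i}-1000$, in this order. Since $n_{i}/2\leq n_{i}-1000\leq n$, the product is
multiplied by
\begin{equation*}
\frac{1000^{r_{i}}\,(n_{i}-1000)^{r_{i}-1000}}{n_{i}^{\,r_{i}}}
\geq\frac{500^{r_{i}}}{n^{1000}}
\geq\Bigl(\frac{500^{3/4}}{n^{1000/n}}\Bigr)^{n}.
\end{equation*}
We have $500^{3/4}>100$, and $n^{1000/n}<2$ for $n\geq2\cdot10^{4}$. Hence
$\Phi_{\rho}>50^{n}\Phi_{\rho-1}$.

If a sequence attaining $\Phi_{\rho}$ had a term $\leq8$, Lemma \ref{OMIT} would
give $\Phi_{\rho}\leq8^{n}\Phi_{\rho-1}$, a contradiction. So all its terms
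exceed $8$. By (\ref{YBOUNDS}), the corresponding chain has degree at least
$\Phi_{\rho}$.\hfill$\square$\bigskip

\noindent$\blacktriangleright$ \textbf{Step 3: Convexity in the heights.} Call a
height (\ref{HEIGHT}) \textit{pure} if $\tau_{i,1}=\cdots=\tau_{i,n_{i}}$.

\begin{lemma}
\label{PURE}Let $X$ be given by a Bott polytope with a height $h_{i}$ which is
not pure. Then $h_{i}$ can be replaced by a pure height in such a way that the
degree increases strictly.
\end{lemma}

\noindent\textit{Proof}. Necessarily $n_{i}\geq2$. For $1\leq l\leq n_{i}$, let
$X_{l}$ be obtained by replacing $h_{i}$ with
$h_{i}^{(l)}:=1+n_{i}\tau_{i,l}$. Then $h_{i}$ is the arithmetic mean of the
$h_{i}^{(l)}$.

Fix all the variables $\xi_{x}$ in (\ref{EXPECT}). The heights $h_{j}$ with
$j<i$, and the $\tau_{i,l}$, are then determined, and they are the same for $X$
and for all $X_{l}$. Each $h_{j}$ with $j>i$ is an affine function of the value
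of $h_{i}$, with non-negative slope and positive constant term. Thus the
integrand equals $h_{i}^{n_{i}}$ times a non-zero polynomial in $h_{i}$ with
non-negative coefficients. This is a strictly convex function of $h_{i}>0$.

Distinct members of $\mathcal{T}_{i-1}$ are distinct affine functions on the
Bott polytope defined by the first $i-1$ blocks. So, almost surely, the numbers
$h_{i}^{(l)}$ are not all equal. Jensen's inequality now gives
$\deg X<\frac{1}{n_{i}}\sum_{l}\deg X_{l}$.\hfill$\square$\bigskip

\noindent\textbf{Proof of Theorem \ref{MAIN}}: For $\rho=1$ we have
$X=\mathbb{P}^{n}=Y(n)$, and everything is clear. Let $\rho\geq2$. The estimate
(\ref{SIX}) follows from (\ref{UPPER}) and Lemma \ref{GAP}. Suppose that
$\deg X=D(n,\rho)$, and take a partition of $G$ as in Theorem \ref{DECOMP}.

Assume that some block is of type II. Then $k\geq2$, because the first block is
of type I. Proposition \ref{VOLUME} and Lemma \ref{OMIT} give
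\begin{equation*}
\deg X\leq6^{n}\,8^{n}\,\Phi_{k-1}\leq48^{n}\,\Phi_{\rho-1},
\end{equation*}
which contradicts (\ref{FIFTY}). Hence all blocks are of type I, and $P$ is a
Bott polytope with $\rho$ blocks.

Replacing a height changes neither the dimension nor the Picard number (Lemma
\ref{BOTTLEM}). So, by Lemma \ref{PURE}, all heights are pure:
\begin{equation*}
h_{i}=1+n_{i}\tau_{i},\qquad\tau_{i}\in\mathcal{T}_{i-1}.
\end{equation*}
In particular $\tau_{1}=1$. Assume that $\tau_{i}\in\mathcal{T}_{i-2}$ for some
$i\geq2$, and merge $B_{i-1}$ and $B_{i}$ into one block. The sum of its slacks
is
\begin{equation*}
2+n_{i-1}\tau_{i-1}+n_{i}\tau_{i},\qquad\tau_{i-1},\tau_{i}\in\mathcal{T}_{i-2},
\end{equation*}
and it raises the dimension by $n_{i-1}+n_{i}\geq2$. So it is of type III. The
other $\rho-2$ blocks remain of type I. Proposition \ref{VOLUME} gives
\begin{equation*}
\deg X\leq6^{n}\,4^{n}\,\Phi_{\rho-1},
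\end{equation*}
again contradicting (\ref{FIFTY}). Therefore, for each $i\geq2$, we have
$\tau_{i}=s_{y_{i-1}}$ with $y_{i-1}\in B_{i-1}$. This means that
$X\cong Y(n_{1},\ldots,n_{\rho})$. The formula for $D(n,\rho)$ follows from
(\ref{FORMULA}).\hfill$\square$\bigskip

\noindent\textbf{Proof of Corollary \ref{COR}}: (i) We may assume $\rho\geq2$.
Put $\ell:=\log n$. For a sequence of positive integers with sum $n$, write
$n_{j}=\alpha_{j}n/\ell$ for $j<\rho$, so that
$r_{i}/n=1-\sum_{j<i}\alpha_{j}/\ell$. Choose
$n_{j}=\lfloor n/((\rho-j)\ell)\rfloor$ for $j<\rho$. The lower bound in
(\ref{YBOUNDS}) gives
\begin{equation}
\log\delta(n,\rho)\geq\sum_{i=1}^{\rho}\frac{r_{i}}{n}\log n_{i}
=\log\frac{n^{\rho}}{\ell^{\rho-1}}-\log(\rho-1)!-(\rho-1)+o(1).\label{LOW}
\end{equation}
Now let $Y(n_{1},\ldots,n_{\rho})$ be extremal, as provided by Theorem
\ref{MAIN} for large $n$. Let $\varepsilon$ be $1/n$ times the logarithm of the
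multinomial coefficient in (\ref{YBOUNDS}), so that
$0\leq\varepsilon\leq\log\rho$. By (\ref{YBOUNDS}) we have
$\delta(n,\rho)\leq\rho\prod(n_{i}+1)$. Comparing with (\ref{LOW}), we see that
each $n_{i}+1$ is at least a positive constant times $n/\ell^{\rho-1}$. Hence
$\log(n_{i}+1)=(1+o(1))\ell$ for all $i$, and (\ref{YBOUNDS}) yields
\begin{equation}
\log\delta(n,\rho)\leq\log\frac{n^{\rho}}{\ell^{\rho-1}}
+\sum_{j=1}^{\rho-1}\bigl(\log\alpha_{j}-(1+o(1))(\rho-j)\alpha_{j}\bigr)
+\varepsilon+o(1).\label{UP}
\end{equation}
By (\ref{LOW}) and (\ref{UP}), the $\alpha_{j}$ stay in a compact subset of
$(0,\infty)$. Thus $n_{\rho}/n\rightarrow1$, and therefore
$\varepsilon\rightarrow0$. Finally, the function $\log\alpha-(\rho-j)\alpha$
attains its maximum $-\log(\rho-j)-1$ only at $\alpha=1/(\rho-j)$. Both
assertions follow.\smallskip

\noindent(ii) By (\ref{SIX}) and the inequality between the arithmetic and
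geometric means, $\delta(n,\rho)\leq6(n/\rho)^{\rho}$ for large $n$. Conversely,
fix $0<\theta<1/2$, and take $n_{j}=\lfloor\theta n/\rho\rfloor$ for $j<\rho$.
Then $n_{\rho}\geq\lfloor\theta n/\rho\rfloor$, and all tails are at least
$(1-\theta)n$. By (\ref{YBOUNDS}),
\begin{equation*}
\log\delta(n,\rho)\geq(1-\theta)\,\rho\log\lfloor\theta n/\rho\rfloor
=(1-\theta-o(1))\,\rho\log(n/\rho).
\end{equation*}
Now let $\theta\rightarrow0$.\smallskip

\noindent(iii) For $n\leq2$, the lower bound is given by $\mathbb{P}^{n}$. For
$n\geq3$, put $k=\lfloor n/3\rfloor$, and take the chain with
$n_{1}=\cdots=n_{k-1}=3$ and $n_{k}=n-3(k-1)\geq3$. Its degree is at least
$3^{r_{1}+\cdots+r_{k}}$, and
\begin{equation*}
r_{1}+\cdots+r_{k}=kn-\frac{3k(k-1)}{2}
=\frac{n^{2}}{6}-\frac{(n-3k)^{2}}{6}+\frac{3k}{2}\geq\frac{n^{2}}{6}.
\end{equation*}
The upper bound is a direct consequence of Theorem \ref{CAS}. The polytope
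$\conv(G)$ is the union of the unimodular simplices $\conv(F\cup\{0\})$, where
$F$ runs through the maximal faces. So its normalized volume is at most
$\binom{n+\rho}{n}\leq\binom{3n}{n}\leq(27/4)^{n}$. Let $w$ be the vertex of $P$
corresponding to $F$, and let $v\in G$. Then $s_{v}(w)$ is the normalized volume
of $\conv(F\cup\{v\})\subseteq\conv(G)$. Thus all slacks are at most
$(27/4)^{n}$ on $P$. In the coordinates $s_{v}$, $v\in F$, the polytope $P$
therefore lies in a cube with this edge length.\hfill$\square$\bigskip

\noindent\textbf{Comment and open problem}. Theorem \ref{MAIN} does not
determine $D(n)$ itself, because the Picard number of a manifold attaining $D(n)$
need not lie in the range $\rho\leq n/10^{4}$. Our argument works because, in
that range, splitting a block gains more than any block of type II can. The
lower bound in Corollary \ref{COR}(iii) comes from blocks with $n_{i}=3$, and for
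such small blocks the comparison fails. To go further one would have to show
that the growth of the slacks in a block of type II is paid for by a smaller
twist in the earlier blocks. We do not know whether
\begin{equation*}
\lim_{n\rightarrow\infty}\frac{\log D(n)}{n^{2}}=\frac{\log3}{6},
\end{equation*}
nor whether $D(n)$ is always attained by a generalized Bott manifold.

\end{document}
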